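# Saturation for the exceptional group $F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tensor product semigroup of $F_4$ is shown to be saturated over the lattice spanned by the long roots. It follows that 2 is a saturation factor for $F_4$. This is optimal, and it replaces the factor 144 of Kapovich and Millson. Together with earlier results, it shows that 2 is a saturation factor for every simple group which is not simply laced. A failure of saturation forces an orbifold point on the quotient of a triple flag variety. It also forces a pencil of Fuchsian equations with trivial monodromy, and the asymptotics of this pencil along the orbifold locus give a contradiction.

**Contents**

0. Introduction
1. A point where the line bundle does not descend
2. Bundles over the projective line
3. The subgroups of types $A_2A_2$ and $A_3A_1$
4. The subgroup of type $A_1C_3$

## 0. Introduction

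Let $G$ be a simply connected, complex simple group. Call a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of dominant weights *effective* if $V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}$ contains a nonzero invariant. Effective triples form a semigroup. The cone it spans is described by explicit inequalities (see [Ku] for a survey), and the *saturation problem* asks how much of the semigroup can be recovered from the cone. An integer $k$ is a *saturation factor* if $k\lambda$ is effective whenever some positive multiple of $\lambda$ is effective and $\sum\lambda_i$ lies in the root lattice.

Knutson and Tao [KT] proved that 1 is a saturation factor for $\mathrm{SL}_n$, and Kapovich and Millson [KM1] conjectured the same for all simply laced groups. This is known for $\mathrm{Spin}(8)$ [KKM], and a proof for $\mathrm{Spin}(2n)$ has recently been given in [OA]. When there are two root lengths the factor 1 fails, so the best possible factor is 2. It has been obtained for $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$ by Belkale and Kumar [BK] (see also [Sa]), for $\mathrm{Spin}(2n+1)$ by Hong and Shen [HS], and for $G_2$ in [KM1]. This leaves $F_4$, where the best published factor known to me is the general one of [KM2], namely 144.

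From now on $G$ has type $F_4$. We use Bourbaki's numbering, so that $\alpha_1,\alpha_2$ are long. The root lattice $Q$ is also the weight lattice. The long roots span the sublattice

$$\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2+2\mathbb Z\omega_3+2\mathbb Z\omega_4\ \supset\ 2Q .$$

(0.1) THEOREM. *Let $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ be dominant. If $N\lambda$ is effective for some $N\ge 1$, then $\lambda$ is effective.*

(0.2) COROLLARY. *The least saturation factor of $F_4$ is $2$. Consequently, $2$ is a saturation factor for every simple group which is not simply laced.*

The theorem, applied to $2\lambda$, gives the factor 2. To see that 1 fails, recall that $\mathfrak g\otimes\mathfrak g$ has the five summands $V_0,V_{\omega_1},V_{\omega_2},V_{2\omega_1},V_{2\omega_4}$. Thus $(\omega_1,\omega_1,\omega_4)$ is not effective, although its double is the sum of the effective triples $(\omega_1,\omega_1,0)$ and $(\omega_1,\omega_1,2\omega_4)$. This example also shows that all three weights in (0.1) must be taken from $\Lambda$.

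Invariants are sections of a line bundle $\mathcal L$ over a product $X$ of three flag varieties. Section 1 shows that a counterexample to (0.1) has a semistable point whose stabilizer acts nontrivially on $\mathcal L$. That point lies in a product of flag varieties for one of three subgroups $H$ of maximal rank. Section 2 views the $\lambda_i$ as cocharacters, and attaches to each $x\in X$ a $G$-bundle over $\mathbb P^1$ with a logarithmic connection. If one of these bundles is trivial, there is an invariant. If none is, the connections deform in pencils with trivial monodromy, whose solutions are polynomial in the parameter. Sections 3 and 4 show that this is impossible at a general point coming from $H$.

*Notes.* (i) Hong and Shen showed that the factor 2 for $F_4$ would follow from the saturation conjecture for $E_6$. The argument here does not pass through $E_6$, and it does not settle the conjecture in type $E$.

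(ii) The use of determinantal sections to produce tensor invariants goes back to [Be] and [BK]. Proposition (2.3) is an instance of a familiar principle: a Lagrangian in a twisted cotangent bundle is stable under translation by the conormal directions of its image. Lemma (2.5) is a WKB argument combined with the semisimplicity of Kostant's cyclic elements [Ko].

## 1. A point where the line bundle does not descend

*Notation.* Fix a maximal torus $T$, with Weyl group $W$. Identify $\mathfrak t$ with its dual so that long roots have square length 2. Then $\Lambda$ is the cocharacter lattice of $T$, and the coroot of $\alpha$ is $\alpha$ or $2\alpha$. Let $\vartheta$ be the highest root and $\alpha_0=-\vartheta$. The lattice $Q$ is generated by $\alpha_0,\dots,\alpha_4$, subject to the single relation

$$\alpha_0+2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4=0 .\tag{1.1}$$

Call its coefficients $n_j$. Let $H_j\supset T$ be the connected semisimple subgroup with simple roots $\alpha_k$, $k\neq j$. The types of $H_1,\dots,H_4$ are $A_1C_3$, $A_2A_2$, $A_3A_1$ and $B_4$.

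For a cocharacter $\mu$ of a connected reductive group $K$, let $P(\mu)$ be the parabolic subgroup whose Lie algebra is the sum of the nonnegative $\mu$-weight spaces. A point of $K/P(\mu)$ defines a decreasing filtration on each representation of $K$. Put $X=\prod_i G/P(\lambda_i)$. Its $T$-fixed points are indexed by triples $\lambda'_i\in W\lambda_i$. Let $\mathcal L$ be the ample equivariant line bundle with weight $-\sum\lambda'_i$ at these points, and let

$$R=\bigoplus_{N\ge0}R_N,\qquad R_N=H^0(X;\mathcal L^N)^G .$$

Then $R_N\ne0$ exactly when $N\lambda$ is effective. **Assume for the rest of the paper that (0.1) fails**, so that $X^{\mathrm{ss}}\neq\emptyset$ and $R_1=0$.

*String polytopes.* We use the following known description of $R$.

(1.2) *There are linear injections $R_N\to\mathbb C[t_1,\dots,t_{24}]$, compatible with products, and a rational convex polytope $\Pi\subset\mathbb R^{24}$, such that the lexicographically highest exponents of the nonzero elements of $R_N$ are exactly the integer points of $N\Pi$.*

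Let us recall where this comes from. Fix two opposite flags, and let the third move in an open orbit of the maximal unipotent subgroup $U$. Restriction identifies $R_N$ with the space of functions on $U$ of a given weight which are killed by prescribed powers of the left and right Chevalley derivations [PRV]. That space is spanned by part of the dual canonical basis. The string parameters of those basis elements, for a reduced word $(i_1,\dots,i_{24})$ of the longest element of $W$, are the integer solutions of a system of linear inequalities, homogeneous in the parameters and the weights jointly [BZ, Thm. 2.3 and its proof]. Finally, the string parameter of a basis element $b$ is the highest exponent of $b(\exp t_1e_{i_1}\cdots\exp t_{24}e_{i_{24}})$; see [Kv].

(1.3) LEMMA. *There are $x\in X^{\mathrm{ss}}$ and a semisimple $s\in G$ which fixes $x$ and acts nontrivially on $\mathcal L_x$.*

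*Proof.* Let $a$ be the lexicographically highest point of $\Pi$. It is a vertex, hence rational, and its denominator $d$ exceeds 1 because $R_1=0$. Taking the coefficient of $t^{Na}$ in $R_N$ is multiplicative, and so defines a closed point $y\in\operatorname{Proj}R=X/\!/G$. By (1.2), some element of $R_N$ is nonzero at $y$ if and only if $d\mid N$.

Let $x$ lie in the closed semistable orbit over $y$, and choose $f\in R_d$ with $f(x)\ne0$. Suppose the stabilizer of $x$ acts trivially on $\mathcal L_x$. Then $\mathcal L$ has a nonzero invariant section over $Gx$. This orbit is closed in the affine variety $\{f\neq0\}$, so the section extends invariantly to that variety. Multiplying by a power of $f$ gives an element of some $R_{1+kd}$ which is nonzero at $y$, a contradiction. So some element of the stabilizer acts nontrivially, and then so does its semisimple part. □

(1.4) PROPOSITION. *For one of the groups $H=H_1,H_2,H_3$, there are $\lambda'_i\in W\lambda_i$ such that*

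(a) *$X_H:=\prod_i H/P(\lambda'_i)\subset X$ contains $H$-semistable points;*

(b) *$\sigma:=\sum\lambda'_i$ is not in the coroot lattice of $H$.*

*Proof.* Take $x$ and $s$ from (1.3), with $s\in T$, and let $Z$ be the connected centralizer of $s$. After conjugation, the roots of $Z$ have as a base a proper subset $J$ of $\{\alpha_0,\dots,\alpha_4\}$ (see [So]). Each component of the $s$-fixed locus of a flag variety is a closed $Z$-orbit. Hence $x\in\prod Z/P(\lambda'_i)$ for suitable $\lambda'_i$.

We have $\sigma(s)\ne1$, so $\sigma\notin\mathbb ZJ$. The connected center of $Z$ fixes the semistable point $x$, so $\sigma\in\mathbb QJ$. Write $\sigma=\sum m_k\alpha_k$ with integers $m_k$. By (1.1), there is a rational $c\notin\mathbb Z$ with $m_j=cn_j$ for all $\alpha_j\notin J$. Choose any such $j$. Then $H_j\supset Z$, and $\sigma$ is not in the root lattice of $H_j$, which contains its coroot lattice. Since $\sigma\in\Lambda$, and both $H_0=G$ and $H_4$ contain all long roots, $j$ is 1, 2 or 3. Finally, $x$ is $H_j$-semistable because it is $G$-semistable. □

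## 2. Bundles over the projective line

*The construction.* Let $D=\{z_1,z_2,z_3\}\subset\mathbb P^1$, and write $\Omega$ for the canonical bundle, so that $\Omega(D)\cong\mathcal O(1)$. Let $K$ be connected and reductive, with cocharacters $\mu_1,\mu_2,\mu_3$, and let $X_K=\prod K/P(\mu_i)$. For $x=(g_iP(\mu_i))\in X_K$, define a $K$-bundle $\mathcal E_x$ as follows. It is trivialized off $D$, and its frames near $z_i$ are the elements of $g_i\,z^{-\mu_i}K[[z]]$, for a local coordinate $z$.

Thus, if $V=\bigoplus V_k$ splits the $i$th filtration of a representation, the associated vector bundle $\mathcal V$ has the lattice $\bigoplus z^{-k}V_k[[z]]$ at $z_i$. The trivial connection $d$ extends to a logarithmic connection $\nabla$. Its residues are semisimple, with eigenvalues the negatives of the weights. The *flat* (that is, $\nabla$-stable) subbundles of $\mathcal V$ correspond to the subspaces of $V$. The degree of such a subbundle is the sum of the weights of the three induced filtrations.

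Every $K$-bundle over $\mathbb P^1$ is induced from $\mathcal O(1)$ by a unique dominant cocharacter $\tau$, its *type* [Gr]. In the smooth stack of bundles, those of a given type form a locally closed stratum, whose normal space is $H^1(\operatorname{ad}\mathcal E)$ [Ra]. Since $X_K$ is connected, inspection at a fixed point of the torus gives:

(2.1) *The type of $\mathcal E_x$ is congruent to $\sum\mu_i$ modulo the coroot lattice of $K$.*

Because $\lambda_i\in\Lambda$, the construction applies to $X$ and to $X_H$.

(2.2) PROPOSITION. *No $\mathcal E_x$, $x\in X$, is trivial.*

*Proof.* Over the stack of $G$-bundles, $\mathcal D=\det R\Gamma(\operatorname{ad}\mathcal E(-1))^{-1}$ has a canonical section which vanishes exactly at the nontrivial bundles. The stratum of type $\tau$ has codimension $\sum_{\alpha>0}\max(\alpha(\tau)-1,0)$. If this is 1, then $\vartheta(\tau)=2$, so $\tau$ is $\omega_1=\vartheta$ or $2\omega_4$. The second has codimension 7. The divisor of the section is therefore $m\Theta$, where $\Theta$ is the closure of the stratum of type $\vartheta$.

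The torus $T$ acts on the bundle induced by $\tau\in\Lambda$, and its weight on $\mathcal D$ there is $-\sum_\alpha\alpha(\tau)\alpha=-18\tau$. For $\tau=\vartheta$, the normal line to $\Theta$ has weight $-\vartheta$. So $m=18$, and $\mathcal O(\Theta)$ has weight $-\tau$ for every $\tau$.

The pull-back of $\mathcal O(\Theta)$ to $X$ thus has the same weights as $\mathcal L$ at all $T$-fixed points, and so it is $\mathcal L$. The tautological section pulls back to an element of $R_1$ which is nonzero wherever $\mathcal E_x$ is trivial. But $R_1=0$. □

*Pencils with trivial monodromy.* Let $X_K^\circ\subset X_K$ be the dense open set where the type takes its generic value. Using the trivialization off $D$, we regard sections of $\operatorname{ad}\mathcal E_x\otimes\Omega$ as rational $\mathfrak k$-valued forms.

(2.3) PROPOSITION. *Let $x\in X_K^\circ$, $\psi\in H^0(\operatorname{ad}\mathcal E_x\otimes\Omega)$ and $z_0\notin D$. In any representation of $K$, the solution of*

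$$dY=-t\psi Y,\qquad Y(z_0)=1,$$

*is a polynomial in $t$, with coefficients rational in $z$.*

*Proof.* Let $\mathcal E$ be the bundle of generic type. Let $\widetilde X\to X_K^\circ$ be the $\operatorname{Aut}(\mathcal E)$-torsor of isomorphisms $\mathcal E_x\cong\mathcal E$. Transporting $\nabla$ gives a morphism $c$ from $\widetilde X$ to the affine space of connections on $\mathcal E$ with logarithmic poles on $D$. Fix $\psi\in H^0(\operatorname{ad}\mathcal E\otimes\Omega)$. We claim that $\psi$ is in the image of $dc$ at every point of $\widetilde X$.

At such a point, over $x$, view $\psi$ as a rational form. Moving the $i$th flag by $\eta\in\mathfrak k$ gives a Kodaira–Spencer class in $H^1(\operatorname{ad}\mathcal E_x)$, represented by the constant $\eta$ on a punctured disc at $z_i$. Its Serre pairing with $\psi$ is $(\eta,\operatorname{Res}_{z_i}\psi)$, for a nondegenerate invariant form on $\mathfrak k$. The class vanishes, since the family stays in one stratum. So all residues vanish, and $\psi=d\xi$ for a rational function $\xi$ which is regular off $D$.

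Termwise integration preserves the lattice $\bigoplus z^{-k}\mathfrak k_k[[z]]$. Hence, near $z_i$, the function $\xi$ is the sum of a constant $\eta_i$ and a regular section of $\operatorname{ad}\mathcal E_x$. Over $\mathbb C[\varepsilon]/\varepsilon^2$, move the three flags by $1+\varepsilon\eta_i$ to obtain $x_\varepsilon$. Then $1+\varepsilon\xi$ is an isomorphism from $\mathcal E_x$ to $\mathcal E_{x_\varepsilon}$, and it pulls $d$ back to $d+\varepsilon\psi$. This proves the claim.

It follows that the ideal of $c(\widetilde X)$ is stable under differentiation in the direction $\psi$. So the closure of $c(\widetilde X)$ is stable under translation by $\mathbb C\psi$. The Zariski and classical closures of a constructible set agree, and triviality of monodromy is a closed condition. Hence $\nabla+t\psi$ has trivial monodromy for all $t$.

Its flat sections are therefore rational. Their poles lie on $D$ and have orders bounded independently of $t$, since the residues of $\nabla+t\psi$ on $\mathcal E_x$ do not depend on $t$. Thus $Y(\cdot,t)$ lies in a fixed finite-dimensional space of rational functions. On that space, taking a sufficiently long jet at $z_0$ is injective. By the differential equation, the jet of $Y$ is polynomial in $t$. □

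(2.4) *Definition.* A holomorphic $\mathfrak g$-valued form $\psi$ on a disc is *finite* if, in the adjoint representation, $dY=-t\psi Y$ has a solution of determinant 1 which is polynomial in $t$.

*An obstruction to finiteness.* Let $e_\alpha\in\mathfrak g$ be root vectors, normalized so that $[e_\alpha,e_\alpha^*]=\alpha$ for a compact form.

(2.5) LEMMA. *Let $\beta_1,\dots,\beta_r$ be linearly independent roots, and let the root $\gamma$ be a combination of them with positive coefficients. Assume that no two of $\beta_1,\dots,\beta_r,-\gamma$ differ by a root. Let $\delta\in\Lambda_{\mathbb Q}$ satisfy $\beta_j(\delta)=1$ for all $j$. Suppose that a holomorphic gauge transformation on a disc turns $\psi$ and $d$ into*

$$c_0e_\gamma\,dz\qquad\text{and}\qquad d+\Big(\sum_{j=1}^r c_je_{-\beta_j}+A_+\Big)dz,$$

*where $A_+$ has nonnegative $\delta$-weights and none of the functions $c_0,\dots,c_r$ is identically zero. Then $\psi$ is not finite.*

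*Proof.* Suppose it is, and write $Y$ in the new frame. Choose $n>0$ with $n\delta\in\Lambda$. Put $t=u^{n(1+\gamma(\delta))}$ and $Z=u^{-n\delta}Y$. Then $Z$ and $Z^{-1}$ are Laurent polynomials in $u$, and

$$Z'=-(u^n\Phi+B)Z,\qquad \Phi=c_0e_\gamma+\sum c_je_{-\beta_j},$$

with $B$ polynomial in $u^{-1}$. By induction on $k$, the coefficient of $u^{nk}$ in $Z^{(k)}Z^{-1}$ is $(-\Phi)^k$. But differentiation in $z$ does not raise the degree in $u$, so the degree of $Z^{(k)}Z^{-1}$ is bounded independently of $k$. Hence $\Phi$ is nilpotent.

Take a point where all $c_j\neq0$. The weights $\gamma,-\beta_1,\dots,-\beta_r$ are affinely independent. After scaling $\Phi$ and conjugating by $T$, we may therefore assume that $|c_0|^2\gamma=\sum|c_j|^2\beta_j$. No two of these weights differ by a root, so $[\Phi,\Phi^*]=0$. A nonzero normal operator is not nilpotent. □

In our applications $\gamma$ is long and $(\gamma,\beta_j)\ge0$. Then $\gamma+\beta_j$ is too long to be a root, and only the differences $\beta_j-\beta_k$ need checking.

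## 3. The subgroups of types $A_2A_2$ and $A_3A_1$

*What must be shown.* Take $H$ and $X_H$ from (1.4). Let $x\in X_H^\circ$ be semistable, and let $\tau$ be the type of the $H$-bundle $\mathcal E_x$. We shall prove that $\tau$ is a long root $\gamma$.

The induced $G$-bundle then has type $\vartheta$. That stratum is open in $\Theta$, so (2.2) gives $x\in X^\circ$. The adjoint bundle has one summand $\mathfrak g_\gamma\otimes\mathcal O(2)$, whose twist by $\Omega$ has a nowhere vanishing section $\psi$. By (2.3):

(3.1) *If $\tau$ is a long root, then $\psi$ is finite on every disc in $\mathbb P^1-D$.*

This is the statement we shall contradict.

*Vector bundles.* The variety $X_H$ is a product, with one factor for each simple factor of $H$. Each simple factor has adjoint group $\mathrm{PGL}_n$ or $\mathrm{PSp}_6$. Lifting the cocharacters to $\mathrm{GL}_n$ or $\mathrm{GSp}_6$ gives a vector bundle $\mathcal V$, which we may twist by any $\mathcal O(k)$. Apply the Hilbert–Mumford criterion to the one-parameter subgroup attached to a subspace. It gives:

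(3.2) *A flat subbundle of $\mathcal V$, assumed isotropic in the symplectic case, has slope at most that of $\mathcal V$.*

Let $\mathcal V=\bigoplus\mathcal O(k_j)$ with $k_1\ge k_2\ge\cdots$. If $k_j\ge k_{j+1}+2$, the sum $F$ of the first $j$ summands is flat, because its second fundamental form $F\to(\mathcal V/F)\otimes\mathcal O(1)$ must vanish. This would violate (3.2). Writing $a_k=\alpha_k(\tau)$, we conclude:

(3.3) *$a_k\in\{0,1\}$ for every simple root $\alpha_k$ in a factor of $H$ of type $A$.*

Also, $\tau$ is not in the coroot lattice of $H$, by (2.1) and (1.4.b).

Call a complete flag of subbundles $F_1\subset\dots\subset F_{n-1}\subset\mathcal V$ an *oper flag* if $\nabla F_j\subset F_{j+1}\otimes\Omega(D)$ and no $F_j$ is flat. In the symplectic case we require $F_{6-j}=F_j^\perp$. The same definition applies over a disc.

(3.4) LEMMA. *Suppose that, over a disc, the bundles of both factors of $H$ carry oper flags. Let $\gamma$ be an $H$-dominant long root which is orthogonal to neither factor. A nonzero form which is a multiple of $e_\gamma$ in a frame adapted to the flags is not finite.*

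*Proof.* Apply (2.5) with the simple roots of $H$ as the $\beta_j$. They are nodes of the extended Dynkin diagram, so no two differ by a root. The hypotheses on $\gamma$ make it a positive combination of them. □

When $\tau=\gamma$, the line $\mathfrak g_\gamma$ is normalized by $P(\gamma)$. So $\psi$ is a multiple of $e_\gamma$ in every frame adapted to the Harder–Narasimhan filtrations of the two bundles. Thus (3.4) contradicts (3.1) whenever both filtrations are nontrivial and extend to oper flags.

*The case $H=H_2$.* By (1.1), $(a_0+2a_1)+(a_3+2a_4)\equiv0\pmod 3$. The two brackets give the classes of $\tau$ modulo the coroot lattices of the two factors. They are not both divisible by 3, so neither is. Then (3.3) gives

$$(a_0,a_1,a_3,a_4)=(1,0,0,1)\quad\text{or}\quad(0,1,1,0).$$

In both cases $(\tau,\tau)=\frac23+\frac43=2$, so $\tau$ is a long root.

Up to twisting and duality, each $\mathcal V$ is $\mathcal O(1)\oplus\mathcal O^2$. The subbundle $F_1=\mathcal O(1)$ is not flat, so its second fundamental form $\mathcal O(1)\to\mathcal O^2\otimes\mathcal O(1)$ is a nonzero constant vector. This vector defines a subbundle $F_2\supset F_1$ of rank 2 and degree 1. Since $\frac12>\frac13$, $F_2$ is not flat either. We have oper flags in both factors, contradicting (3.1).

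*The case $H=H_3$.* Now $(a_0+2a_1+3a_2)+2a_4\equiv0\pmod4$. If $a_4=0$, then $\tau$ lies in the coroot lattice. Hence $a_4=1$, and

$$(a_0,a_1,a_2)=(1,1,1)\quad\text{or}\quad(0,1,0).$$

The bundle of rank 2 is $\mathcal O(1)\oplus\mathcal O$, and $\mathcal O(1)$ is an oper flag in it.

Suppose the first possibility holds. The bundle of rank 4 is $\mathcal O(3)\oplus\mathcal O(2)\oplus\mathcal O(1)\oplus\mathcal O$. Its Harder–Narasimhan filtration is an oper flag, by degrees and (3.2). The root $\gamma'=\alpha_0+\alpha_1+\alpha_2$ gives a summand $\mathcal O(3)$ in the adjoint $H$-bundle. A nonzero section of $\mathcal O(3)\otimes\Omega$ is finite by (2.3), applied to $K=H$. This contradicts (2.5), applied to $\gamma'$ and $\alpha_0,\alpha_1,\alpha_2$, with $\alpha_4(\delta)=0$.

So $\tau=\frac12(\alpha_1+\gamma')+\alpha_4$, which is a long root $\gamma$, and the bundle of rank 4 is $\mathcal O(1)^2\oplus\mathcal O^2$. The second fundamental form of $F_2=\mathcal O(1)^2$ is a constant $2\times2$ matrix $\phi$. It is nonzero by (3.2).

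If $\phi$ has rank 1, let $F_1\cong\mathcal O(1)$ be its kernel, and let $F_3/F_2\cong\mathcal O$ be its image. The slopes of $F_1,F_2,F_3$ are $1,1,\frac23$, all greater than $\frac12$. They form an oper flag, contradicting (3.1).

If $\phi$ has rank 2, choose a frame in which it is antidiagonal. Apply (2.5) with $\delta=\gamma$ and the roots $\alpha_1,\gamma',\alpha_4$. Their differences have square length 3 or 4, so are not roots. Again (3.1) is contradicted.

## 4. The subgroup of type $A_1C_3$

Let $H=H_1$. Use orthogonal vectors $\epsilon_0,\dots,\epsilon_3$ of square length $\frac12$, with

$$\alpha_0=2\epsilon_0,\qquad\alpha_4=\epsilon_1-\epsilon_2,\qquad\alpha_3=\epsilon_2-\epsilon_3,\qquad\alpha_2=2\epsilon_3 .$$

Then $\mathfrak g=\mathfrak h\oplus(\mathbb C^2\otimes\bigwedge^3_0\mathbb C^6)$, where $\bigwedge^3_0$ denotes the primitive part. The highest weight of the second summand is the long root $\gamma=\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3$.

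The classes of $\tau$ in the two factors are the parities of $a_0$ and $a_2$. These agree by (1.1), so both are odd. The bundle of rank 2 is therefore $\mathcal O(1)\oplus\mathcal O$. The second fundamental form of its summand $\mathcal O(1)$ is a nonzero constant, and so vanishes nowhere. The bundle $\mathcal V$ of rank 6 can be normalized to have a symplectic form with values in $\mathcal O(1)$. Its slope is then $\frac12$. Write $V=\mathbb C^6$ for its space of flat sections, and $X'$ for the symplectic factor of $X_H$.

(4.1) LEMMA. *$\mathcal V\cong\mathcal O(1)^3\oplus\mathcal O^3$. Hence $\tau=\gamma$.*

*Proof.* Otherwise $\mathcal V$ has a summand $\mathcal O(a)$ with $a\ge2$. Its square gives a subbundle $\mathcal O(2a-1)$ of the adjoint bundle. So there is a nonzero holomorphic adjoint-valued form, locally equal to $v\langle v,\cdot\rangle dz$, where $v(z)\in V$ spans $\mathcal O(a)$. Apply (2.3) to it, with $K=\mathrm{GSp}_6$.

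Write $Y=\sum(-t)^nY_n$ and $y_n=\langle v,Y_ny\rangle$, where $y\in V$ is chosen with $y_0\ne0$. Then

$$y_{n+1}(z)=\int_{z_0}^z\langle v(z),v(w)\rangle\,y_n(w)\,dw .$$

If the kernel is not identically zero, it equals $(z-w)^m$ times a unit near $(z_0,z_0)$, for general $z_0$. Inspection of leading Taylor coefficients shows that the integral operator is then injective. So all $y_n$ are nonzero, contradicting (2.3).

Thus the $v(z)$ span an isotropic subspace, of dimension $r\le3$. Let $S$ be the corresponding flat subbundle. The Wronskian of $v$ is a nonzero map $\mathcal O(ra)\to\det S\otimes\Omega(D)^{r(r-1)/2}$. So $S$ has slope at least $a-\frac{r-1}2\ge1$, contradicting (3.2). □

*The second fundamental form.* The subbundle $M=\mathcal O(1)^3$ is Lagrangian. Its second fundamental form $\phi(v,w)=\langle\nabla v,w\rangle$ is a constant symmetric $3\times3$ matrix, nonzero by (3.2). We distinguish five cases. The first three contradict (3.1) directly.

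(i) *$\phi$ has rank 3.* Diagonalize it, and apply (2.5) with $\delta=\gamma$ and the roots $2\epsilon_0,\dots,2\epsilon_3$.

If $\phi$ has rank 2, its kernel $F_1\cong\mathcal O(1)$ is not flat, by (3.2). Together with its derivative, it spans a subbundle $F_2\subset M$ of rank 2.

(ii) *$\phi$ has rank 2 and is not identically zero on $F_2$.* Near a general point, choose a frame $e_1,e_2,e_3$ of $M$ with $e_1\in F_1$, $e_2\in F_2$ and $\phi(e_2,e_3)=0$. Apply (2.5) with the roots

$$2\epsilon_0,\qquad\epsilon_1-\epsilon_2,\qquad2\epsilon_2,\qquad2\epsilon_3 .$$

Here $\epsilon_0,\dots,\epsilon_3$ take the values $\frac12,\frac32,\frac12,\frac12$ on $\delta$. The root $\gamma$ has coefficients $\frac12,1,1,\frac12$, and all differences of the four roots have square length at least 3.

If $\phi$ has rank 1, let $F_2\cong\mathcal O(1)^2$ be its kernel. It is not flat, so the map $F_2\to(M/F_2)\otimes\Omega(D)\cong\mathcal O(2)$ is nonzero. Call its kernel $F_1$.

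(iii) *$\phi$ has rank 1 and $F_1$ is not flat.* Then $F_1\subset F_2\subset M$ and their orthogonals form an oper flag, and (3.4) applies.

The remaining cases are:

(iv) *$\phi$ has rank 1 and $F_1$ is flat.*

(v) *$\phi$ has rank 2 and vanishes on $F_2$.*

One of these two must hold on a dense open subset of $X'$. We shall count dimensions.

*Osculating flags.* Let a bundle attached to three filtrations of a space $V$ carry an oper flag. Write

$$m_j:F_j/F_{j-1}\longrightarrow(F_{j+1}/F_j)\otimes\Omega(D)$$

for the maps induced by $\nabla$. The line $F_1$ defines a nondegenerate curve $\mathbb P^1\to\mathbb P(V)$. Off $D$, its osculating flag is $F_\bullet$, and it is ramified only at the zeros of the $m_j$.

At a point of $D$, choose a basis $f_j$ of $V$ which splits both the given filtration and the osculating flag of the curve. Let $w_j$ be the weight of $f_j$. The coordinates of a local generator $v$ of $F_1$ have distinct orders of vanishing, which we write as $-o_j$, with $o_1>o_2>\cdots$.

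(4.2) LEMMA. *Let $p_j$ be the order of vanishing of $m_j$ at that point. Then the numbers $w_j-o_j$ are a permutation of $0,\ p_1,\ p_1+p_2,\dots$.*

*Proof.* Consider $v\wedge z\partial_zv\wedge\dots\wedge(z\partial_z)^{r-1}v$ in the frame $z^{-w_j}f_j$. Its coordinate indexed by a set $J$ has order exactly $\sum_{j\in J}(w_j-o_j)$, because the leading coefficient is a nonzero multiple of a Vandermonde determinant. On the other hand, the wedge vanishes to order $\sum_{l<r}(p_1+\dots+p_l)$ as a section of $\det F_r$. Take the minimum over $J$, for each $r$. □

(4.3) *Remark.* Up to projective equivalence, only finitely many nondegenerate rational curves have a given ramification divisor. This is the finiteness of the Wronski map [EH]. If the osculating flags are self-orthogonal for a symplectic form, that form is unique up to scale. Indeed, two such forms differ by an automorphism fixing every point of the curve. So such curves also form finitely many orbits under the projective symplectic group.

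(4.4) LEMMA. *Case* (iv) *does not hold on a dense subset of $X'$.*

*Proof.* In case (iv), $F_1$ comes from a line $\ell\subset V$. It has degree at least 0 by construction, and at most 0 by (3.2). So $F_2\to\mathcal O(2)$ is onto. Therefore

$$F_2/F_1\ \subset\ M/F_1\ \subset\ F_2^\perp/F_1$$

is an oper flag in $F_1^\perp/F_1$ whose maps $m_j$ vanish nowhere. By (4.2), the three induced filtrations of $\ell^\perp/\ell$ are complete flags. They are the osculating flags of a curve which is unramified off $D$, with ramification on $D$ determined by the weights. By (4.3), such triples form a set of dimension at most 10 in the 12-dimensional variety of triples of flags for $\mathrm{Sp}_4$. Moreover, since the weights on $\ell^\perp/\ell$ are distinct and symmetric, the weight of $\ell$ has multiplicity at most 2 in each filtration of $V$.

Fix the three relative positions of $\ell$ and the flags. Let $I\subset\mathbb P(V)\times X'$ be the irreducible variety of pairs in those positions. For fixed $\ell$, passage to the induced flags on $\ell^\perp/\ell$ is a smooth surjection. So the pairs arising from case (iv) have codimension at least 2 in $I$.

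The fiber of $I$ over a semistable point lies in $\mathbb P(S)$, where $S$ is the intersection of the three filtration steps given by the weights of $\ell$. If $\dim S\ge3$, then $S$ meets the next step of the first filtration. This gives a flat line of degree at least 1, contrary to (3.2). Hence $\dim I\le\dim X'+1$, and the pairs from case (iv) cannot dominate $X'$. There are only finitely many choices of relative positions. □

*The last case.* We may now assume that (v) holds on a dense open subset of $X'$. Then $F_2/F_1$ is one of the two constant $\phi$-isotropic lines in $M/F_1$, so it has degree 1. Its derivative has nowhere vanishing image in $\mathcal V/M$. This defines a Lagrangian subbundle $F_3\supset F_2$, with $F_3/F_2\cong\mathcal O$ and $F_3\cap M=F_2$ in every fiber. Since $F_3$ has slope $\frac23$, it is not flat.

We obtain an oper flag, with $F_4=F_3+M$, whose successive quotients have degrees

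$$1,\ 1,\ 0,\ 1,\ 0,\ 0 .$$

Thus $m_1$ has one zero, $m_2$ has none, and $m_3$ has two. The maps $m_4,m_5$ are adjoint to $m_2,m_1$. This flag does not contain $M$, so (3.4) does not yet apply.

(4.5) LEMMA. *For some $x\in X_H^\circ$, semistable and in case* (v), *there is a point of $D$ at which $m_3$ has a simple zero and the residue of $\nabla$, viewed in $\mathfrak{sp}_6$, has trace zero on $F_3$.*

*Proof.* At a point of $D$, let $p\le1$ and $q\le2$ be the orders of $m_1$ and $m_3$. Choose a symplectic basis in (4.2). The sequence $(w_j)$ is symmetric about its mean. So is $(o_j)$, since the osculating flags are self-orthogonal. Subtract the means, and record the first three entries. Lemma (4.2) then says that

$$w=o+d,\qquad d\ \text{ a signed permutation of }\ (p+\tfrac q2,\ \tfrac q2,\ \tfrac q2).$$

Every positive root of $C_3$ takes a positive integer value on $o$. In particular, $o_1\ge\frac52$, $o_2\ge\frac32$ and $o_3\ge\frac12$.

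Let $c$ be the number of positive roots $\alpha$ of $C_3$ with $\alpha(w)\le0$. The given flag lies in a Schubert cell of codimension $9-c$ relative to the osculating flag. We have the following bounds.

- If $p=q=0$, then $c=0$.
- If $(p,q)=(1,0)$, then $d$ is a signed unit vector. A root counted by $c$ must be simple and negative on $d$. So $c\le1$.
- If $(p,q)=(0,1)$, then $|\alpha(d)|\le1$ for all roots. A root counted by $c$ is simple, with $\alpha(d)=-1$ and $\alpha(w)=0$. Two such roots cannot be adjacent. So $c\le2$, and equality forces $w=(w_1,w_1,0)$.
- In every case $w_1>0$ and $w_1+w_2>0$. For $j=2,3$, one of $w_1-w_j$ and $2w_j$ is then positive. So $c\le5$.
- If $p+q\le2$, then also $w_1+w_3>0$. So $c\le4$.

Fix these discrete data at the three points, with values $c_1,c_2,c_3$. Fix also the multiplicities of the zeros of $m_1$ and $m_3$ off $D$, and let $k$ be their total number. By (4.3), the possible curves depend on at most $k+\dim\mathrm{PSp}_6=k+21$ parameters. The corresponding locus in $X'$ therefore has codimension at least

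$$\sum_i(9-c_i)-(k+21)=6-k-\sum_i c_i .$$

There are only countably many choices of data, so one of them has $k+\sum c_i\ge6$.

Altogether $m_1$ and $m_3$ have three zeros, and by the bounds each contributes at most 2 to this sum. So each must contribute exactly 2. This excludes zeros off $D$, and points with $(p,q)=(1,0)$ or $(1,2)$. Hence one point has $(p,q)=(1,1)$, and another has $(p,q)=(0,1)$ and $c=2$.

At the latter point, the residue is semisimple with eigenvalues among $0,\pm w_1$. It preserves $F_3$, because $m_3$ vanishes. It acts cyclically on $F_3$, because $m_1$ and $m_2$ do not vanish. Its three eigenvalues on $F_3$ are therefore distinct, so they are $0,w_1,-w_1$. □

*End of the proof of* (0.1). Take $x$ and the point of $D$ from (4.5), with local coordinate $z$. Choose a holomorphic frame of the $H$-bundle near $z=0$ such that, for a symplectic basis $e_{\pm j}$,

$$F_1=\langle e_1\rangle,\quad F_2=\langle e_1,e_2\rangle,\quad M=\langle e_1,e_2,e_3\rangle,\quad F_3=\langle e_1,e_2,e_{-3}\rangle .$$

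Write $\nabla_z=\partial_z+A(z)/z$, with $A$ holomorphic and $\mathfrak h$-valued. Put $s=e_1\wedge e_2\wedge e_{-3}$ and $s_1=e_1\wedge e_2\wedge e_3$. Then

$$\psi=u\otimes s_1\,dz,$$

where $u$ generates the subbundle $\mathcal O(1)$ of the bundle of rank 2. By (4.5), $\nabla_zs=as+bs_1$, where $a$ is holomorphic at 0 and $b$ is a unit. Set

$$\xi=b^{-1}u\otimes s,\qquad \tilde u=\nabla_z(b^{-1}u)+ab^{-1}u .$$

Then $\nabla\xi=\psi+\tilde u\otimes s\,dz$.

The value of $z\tilde u$ at 0 is a nonzero multiple of $A(0)u(0)$. Here $A(0)$ acts through a semisimple element of $\mathfrak{sl}_2$. The vector $u(0)$ is not an eigenvector, since the second fundamental form of $\mathcal O(1)$ vanishes nowhere. So that element is invertible, and $A(0)u(0)$ is not an eigenvector either. The fiber of a flat subbundle is stable under the residue. Hence the line spanned by $\tilde u$ is not flat: it is an oper flag.

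The element $\xi$ lies in the root space of the long root $\rho=\epsilon_0+\epsilon_1+\epsilon_2-\epsilon_3$. The forms $\psi$ and $\nabla\xi$ involve only the roots $\rho$, $\rho+2\epsilon_3$ and $\rho-2\epsilon_0$. These have positive inner product with $\rho$, so $\xi$ commutes with $\psi$ and with $\nabla\xi$.

Return to the flat trivialization, on a small disc near $z=0$ which avoids $D$. By (3.1) there is a polynomial solution of $dY=-t\psi Y$. Since $\xi$ is nilpotent, $\widetilde Y=e^{t\xi}Y$ is again polynomial in $t$, with determinant 1, and

$$d\widetilde Y=t(d\xi-\psi)\widetilde Y=t\,(\tilde u\otimes s\,dz)\,\widetilde Y .$$

Thus $-\tilde u\otimes s\,dz$ is finite. But $\tilde u\otimes s$ is a highest weight vector for the oper flags $\langle\tilde u\rangle$ and $F_\bullet$, so this contradicts (3.4).

All three subgroups in (1.4) have been excluded. Hence $R_1\neq0$. □

## References

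[Be] P. Belkale, Invariant theory of GL(n) and intersection theory of Grassmannians, *Int. Math. Res. Not.* (2004).

[BK] P. Belkale and S. Kumar, Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups, *J. Algebraic Geom.* **19** (2010).

[BZ] A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, *Invent. Math.* **143** (2001).

[EH] D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, *Invent. Math.* **74** (1983).

[Gr] A. Grothendieck, Sur la classification des fibrés holomorphes sur la sphère de Riemann, *Amer. J. Math.* **79** (1957).

[HS] J. Hong and L. Shen, Tensor invariants, saturation problems, and Dynkin automorphisms, *Adv. Math.* **285** (2015).

[KKM] M. Kapovich, S. Kumar and J. Millson, The eigencone and saturation for Spin(8), *Pure Appl. Math. Q.* **5** (2009).

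[KM1] M. Kapovich and J. Millson, Structure of the tensor product semigroup, *Asian J. Math.* **10** (2006).

[KM2] M. Kapovich and J. Millson, A path model for geodesics in Euclidean buildings and its applications to representation theory, *Groups Geom. Dyn.* **2** (2008).

[Ko] B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, *Amer. J. Math.* **81** (1959).

[KT] A. Knutson and T. Tao, The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I, *J. Amer. Math. Soc.* **12** (1999).

[Ku] S. Kumar, A survey of the additive eigenvalue problem, *Transform. Groups* **19** (2014).

[Kv] K. Kaveh, Crystal bases and Newton–Okounkov bodies, *Duke Math. J.* **164** (2015).

[OA] OpenAI, Tensor saturation for even spin groups, preprint, September 2026.

[PRV] K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, *Ann. of Math.* **85** (1967).

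[Ra] A. Ramanathan, Deformations of principal bundles on the projective line, *Invent. Math.* **71** (1983).

[Sa] S. Sam, Symmetric quivers, invariant theory, and saturation theorems for the classical groups, *Adv. Math.* **229** (2012).

[So] E. Sommers, A generalization of the Bala–Carter theorem for nilpotent orbits, *Int. Math. Res. Not.* (1998).
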